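\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\d}{{\mathrm d}}

\begin{document}

\title[Livn\'e's cubic sevenfold]{A modular correspondence for Livn\'e's cubic sevenfold \\ and special $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livn\'e proved in 1987 that the middle cohomology of the resolved Segre cubic sevenfold carries the Galois representation of the newform $f$ in $S_4(\Gamma_0(10))$. We construct the algebraic correspondence with a Kuga--Sato threefold that the Tate conjecture predicts in this situation. Deligne's conjecture for the sevenfold follows. We also prove that the tenth power of the Airy function has integral $5L(f,1)/(16\pi^4)$ over the real line.
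\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

For a prime $p$ and integers $a,b$, consider the cubic exponential sum
$$B(a,b;p)=\sum_{x \bmod p}e^{2\pi i(ax^3+bx)/p}.$$
By orthogonality of characters, the average of $B(a,b;p)^n$ over $a$ and $b$ is the number of solutions modulo $p$ of
\begin{equation}\label{E:Segre}
x_1+\cdots+x_n=0,\qquad x_1^3+\cdots+x_n^3=0.
\end{equation}
Birch \cite{Birch} found that the even moments up to the eighth are elementary. The tenth is not: Atkin observed numerically that it involves the $p$-th coefficient of
\begin{equation*}
f(\tau)=q+2q^2-8q^3+4q^4+5q^5-16q^6-\cdots,\qquad q=e^{2\pi i\tau},
\end{equation*}
the unique normalized newform in $S_4(\Gamma_0(10))$. For $n=10$, the equations \eqref{E:Segre} define a projective sevenfold with $126$ nodes. Let $W$ be the smooth variety over $\Q$ obtained by blowing them up. Livn\'e \cite{Livne} confirmed Atkin's observation by proving that, up to finitely many Euler factors,
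\begin{equation}\label{E:Livne}
L(H^7(W),s)=L(f,s-2).
\end{equation}
His argument, now called the Faltings--Serre--Livn\'e method, compares two $2$-adic Galois representations at finitely many primes.

The Tate conjecture predicts that \eqref{E:Livne} comes from an algebraic cycle, but a comparison of Frobenius traces does not produce one, and it gives no information about periods. Cycles of this kind have been found for some modular threefolds. For instance, Hulek, Spandaw, van Geemen and van Straten \cite{HSGS} treated the Barth--Nieto quintic; see \cite{Meyer} for further examples, and \cite{CvS} for numerical work on periods. The varieties \eqref{E:Segre} and the related moments of the Airy sheaf and connection have since been studied from the Galois-theoretic \cite{Chenevert,Chuang} and Hodge-theoretic \cite{SY} points of view. To our knowledge, no correspondence accounting for \eqref{E:Livne} has been given, and the periods of $W$ have not been identified.

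To state our result, let $\mathcal E$ be the universal elliptic curve over $Y_1(10)$, and let the Kuga--Sato threefold $V$ be a smooth projective model over $\Q$ of $\mathcal E\times_{Y_1(10)}\mathcal E$. The form
$$\omega_f=f(\tau)\,\frac{\d q}{q}\wedge\d z_1\wedge\d z_2$$
is holomorphic on $V$, and there is a rational plane $H_f\subset H^3(V(\C),\Q)$ with $H_f\otimes\C=\C\omega_f\oplus\C\overline{\omega}_f$. This plane is the Betti realization of the motive $M(f)$ of Deligne and Scholl \cite{DeligneF,Scholl}.

\begin{theorem}\label{T:main}
There is a five-dimensional algebraic cycle $\Gamma$ on $V\times W$, defined over $\Q$ and with rational coefficients, which induces an isomorphism
$$\Gamma_*\colon H_f\longrightarrow H^7(W(\C),\Q)(2).$$
The inverse is induced by a rational multiple of the transpose ${}^t\Gamma$.
\end{theorem}

\begin{corollary}\label{C:main}
Every $\operatorname{Gal}(\overline\Q/\Q)$-equivariant map $H_f\otimes\Q_\ell\to H^7(W_{\overline\Q},\Q_\ell)(2)$ is induced by a $\Q_\ell$-multiple of $\Gamma$. Deligne's period conjecture holds for $L(H^7(W),s)$ at each of its critical points $s=3,4,5$.
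\end{corollary}

The archimedean counterpart of $B(a,b;p)$ is the Airy function
$$\Ai(x)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{i(t^3/3+xt)}\,\d t.$$
Integrals of products of up to four Airy functions have known evaluations in terms of gamma and hypergeometric functions; see \cite{AR} and the references there. Our construction is explicit enough to give an archimedean version of Atkin's observation.

\begin{theorem}\label{T:Airy}
We have
\begin{align}
\int_{-\infty}^{\infty}\Ai(x)^{10}\,\d x&=\frac{5}{16\pi^4}L(f,1),\label{E:Airy}\\
\int_{\Delta}\frac{\d t_1\,\d t_2\,\d t_3}{\sqrt{t_1t_2t_3t_4\,(1-t_1^3-t_2^3-t_3^3-t_4^3)}}&=\frac{8\pi}{\sqrt3}L(f,2),\label{E:simplex}
\end{align}
where $\Delta$ is the simplex $t_i>0$, $t_1+t_2+t_3+t_4=1$.
\end{theorem}

The function $(\sqrt{10}/2\pi)^s\Gamma(s)L(f,s)$ is invariant under $s\mapsto4-s$, so
\begin{equation}\label{E:FE}
L(f,1)=\frac{5}{\pi^2}L(f,3).
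\end{equation}
Thus the right side of \eqref{E:Airy} also equals $25L(f,3)/(16\pi^6)=0.001654\ldots$.

The proofs have two geometric steps. Projection from a linear subspace fibres the sevenfold in quadrics, and the rulings of these quadrics define a double octic threefold. A quotient of this threefold is in turn fibred in surfaces dominated by products of two elliptic curves. Both devices are standard; see \cite{Beauville} for quadric bundles, and \cite{BKSZ} for the use of surface fibrations to identify threefold periods with modular ones. The new point is that the two elliptic curves are $5$-isogenous, so that the base of the second fibration is covered by $X_0(10)$.

We do not use \eqref{E:Livne}. The only input on the cohomology of $W$ is the following consequence of Schoen's work on nodal hypersurfaces.

\begin{theorem}[\cite{Schoen,Livne}]\label{T:Betti}
The space $H^7(W(\C),\Q)$ has dimension $2$.
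\end{theorem}

\section{A formula for $f$}\label{Sec:f}

Write $\eta_d=\eta(d\tau)$, where $\eta$ is the Dedekind eta function, and set
\begin{equation*}
\vartheta(\tau)=\frac{\eta_1^4}{\eta_2^2},\qquad h=20\,\frac{\eta_2\eta_{10}^3}{\eta_1^3\eta_5}=20q+60q^2+160q^3+\cdots.
\end{equation*}
We will use the following elements of $\Q(h)$:
\begin{gather*}
v=\frac{h(h+4)}{4(h+5)},\qquad b=1+v,\qquad c=(1+v)(1+7v+v^2),\\
\alpha_1=\frac{h^2+6h+4}{4},\qquad \alpha_2=\frac{h^2+30h+100}{4(h+5)^2}.
\end{gather*}
The goal of this section is to map $V$ onto the threefold
\begin{equation}\label{E:T}
T\colon\quad w^2=2b\,(X^2-1)(Y^2-1)(X+v^3Y-c),
\end{equation}
whose coordinates are $v,X,Y,w$. We begin with some identities of level $10$. The eta-quotient formulas among them are classical; compare \cite{Maier}.

\begin{lemma}\label{L:eta}
The function field of $X_0(10)$ over $\Q$ is $\Q(h)$, and
\begin{gather}
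h+5=\frac{5\vartheta(5\tau)}{\vartheta(\tau)},\qquad v=4\Bigl(\frac{\eta_2\eta_{10}}{\eta_1\eta_5}\Bigr)^4,\label{E:hv}\\
b\alpha_1^2-1=64\Bigl(\frac{\eta_2}{\eta_1}\Bigr)^{24},\qquad b\alpha_2^2-1=64\Bigl(\frac{\eta_{10}}{\eta_5}\Bigr)^{24},\label{E:alpha}\\
(b\alpha_1^2-1)(b\alpha_2^2-1)=v^6,\qquad b\alpha_1\alpha_2=c.\label{E:key}
\end{gather}
\end{lemma}

\begin{proof}
Apply the standard criterion and order formula for eta quotients \cite[Thms.~1.64, 1.65]{Ono} to
$$h,\qquad \frac{4\eta_2^5\eta_5}{\eta_1^5\eta_{10}}=4+20q+\cdots,\qquad \frac{5\eta_2^2\eta_5^4}{\eta_1^4\eta_{10}^2}=5+20q+\cdots.$$
Each is a function on $X_0(10)$ whose only pole is a simple pole at the cusp $0$. Their zeros are the cusps $\infty$, $1/2$ and $1/5$, respectively. Hence $h$ is a Hauptmodul with rational $q$-expansion, and the other two functions are $h+4$ and $h+5$. This gives \eqref{E:hv}, together with
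$$\frac{h(h+4)^5}{h+5}=2^{12}\Bigl(\frac{\eta_2}{\eta_1}\Bigr)^{24},\qquad \frac{h^5(h+4)}{(h+5)^5}=2^{12}\Bigl(\frac{\eta_{10}}{\eta_5}\Bigr)^{24}.$$
Since $b=(h^2+8h+20)/(4(h+5))$, the remaining formulas follow from the polynomial identities
\begin{align*}
(h^2+8h+20)(h^2+6h+4)^2&=h(h+4)^5+64(h+5),\\
(h^2+8h+20)(h^2+30h+100)^2&=h^5(h+4)+64(h+5)^5,\\
(h^2+6h+4)(h^2+30h+100)&=16(h+5)^2+28h(h+4)(h+5)\\
&\qquad+h^2(h+4)^2.\qedhere
\end{align*}
\end{proof}

For $A>1$, the cubic $x(x^2+2Ax+1)$ has three real roots. The period lattice of $\d x/y$ on $y^2=x(x^2+2Ax+1)$ is $2\Omega(A)\Z+i\Omega'(A)\Z$, where
\begin{equation*}
\Omega(A)=\int_0^\infty\frac{\d x}{\sqrt{x(x^2+2Ax+1)}},\qquad \Omega'(A)=\int_0^{2\pi}\frac{\d\phi}{\sqrt{2A+2\cos\phi}}.
\end{equation*}
Write $A=(1+k^2)/(1-k^2)$ and $k'=\sqrt{1-k^2}$. In terms of the complete elliptic integrals of modulus $k$,
\begin{equation}\label{E:K}
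\Omega(A)=2k'K(k),\qquad \Omega'(A)=2k'K'(k).
\end{equation}
The first formula comes from the substitution $x^{1/2}-x^{-1/2}=2\tan\phi$, and the second from $2A+2\cos\phi=4k'^{-2}-4\sin^2(\phi/2)$.

When $\tau=iu$ with $u>0$, the quantities $h,b,\alpha_1,\alpha_2$ are positive, and we put
$$A_j=\sqrt b\,\alpha_j,\qquad \Omega_j=\Omega(A_j),\qquad \Omega'_j=\Omega'(A_j).$$
Since $\eta_2/\eta_1=q^{1/24}\prod(1+q^n)$, formula \eqref{E:alpha} gives $A_1>A_2>1$. By \eqref{E:hv}, $v$ increases from $0$ to $\infty$ as $q$ increases from $0$ to $1$.

\begin{lemma}\label{L:f}
For $\tau=iu$ with $u>0$, we have
\begin{equation}\label{E:periods}
\Omega_1=\pi\vartheta(\tau),\quad \Omega_1'=2u\,\Omega_1,\qquad \Omega_2=\pi\vartheta(5\tau),\quad \Omega_2'=10u\,\Omega_2,
\end{equation}
and
\begin{equation}\label{E:f}
\Omega_1\Omega_2\,\frac{\d v}{\sqrt b}=4\pi^2f(\tau)\,\frac{\d q}{q}.
\end{equation}
\end{lemma}

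\begin{proof}
Let $k$ be the modulus with nome $q$. Jacobi's formulas \cite[Chs.~2, 3]{BB} state that
$$\frac{K'}{K}=2u,\quad \frac{2k'K}{\pi}=\vartheta(\tau),\quad \frac{4k^2}{k'^4}=64\Bigl(\frac{\eta_2}{\eta_1}\Bigr)^{24},\quad q\frac{\d (k^2)}{\d q}=k^2\vartheta(\tau)^2.$$
Comparison with \eqref{E:alpha} shows that $A_1=(1+k^2)/(1-k^2)$. So \eqref{E:K} gives the first half of \eqref{E:periods}, and differentiation gives
$$q\frac{\d}{\d q}\log(A_1^2-1)=A_1\vartheta(\tau)^2.$$
Replacing $\tau$ by $5\tau$ gives the corresponding statements for $A_2$. Because $v^6=(A_1^2-1)(A_2^2-1)$, we obtain
$$\frac{6q}{v\sqrt b}\frac{\d v}{\d q}=\alpha_1\vartheta(\tau)^2+5\alpha_2\vartheta(5\tau)^2=\frac{3}{10}(h^2+10h+20)\,\vartheta(\tau)^2,$$
where the last step uses \eqref{E:hv}. Therefore
\begin{equation}\label{E:g}
\frac{\vartheta(\tau)\vartheta(5\tau)}{4\sqrt b}\,q\frac{\d v}{\d q}=\frac{h(h+4)(h^2+10h+20)}{1600}\,\vartheta(\tau)^4.
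\end{equation}
The eta quotient $\vartheta^4$ is a holomorphic form of weight $4$ on $\Gamma_0(10)$, with zeros of order $5$ at the cusp $0$ and of order $1$ at the cusp $1/5$. The factor $h(h+4)$ vanishes at the other two cusps, so \eqref{E:g} is a cusp form. Its expansion begins $q+2q^2-8q^3$. A nonzero element of $S_4(\Gamma_0(10))$ has six zeros, of which at least three lie at cusps other than $\infty$. Hence these three coefficients identify \eqref{E:g} with $f$.
\end{proof}

The next lemma is an algebraic form of a case of Bailey's factorization of the Appell function $F_4$ \cite[\S9.6]{Bailey}. Such factorizations are known to come from Kummer surfaces \cite{CDM}. We write the map out because its field of definition matters here.

\begin{lemma}\label{L:map}
In a field of characteristic zero, let $b,\alpha_1,\alpha_2,C$ be any elements with $b\ne0$ and $C^2=(b\alpha_1^2-1)(b\alpha_2^2-1)\neq0$. Put $c=b\alpha_1\alpha_2$, and let
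$$E_j\colon\ y_j^2=x_j(x_j^2+2b\alpha_jx_j+b),\qquad j=1,2.$$
On $E_1\times E_2$ define
\begin{gather*}
\rho=\frac{y_1x_2}{y_2x_1},\qquad r=\rho^2,\qquad N=x_1-\frac b{x_1}-r\Bigl(x_2-\frac b{x_2}\Bigr),\\
X_\pm=\frac12\Bigl(\frac{x_1}{x_2}\pm\frac{x_2}{x_1}\Bigr),\qquad Y_\pm=\frac{(b\alpha_2^2-1)r\pm(b\alpha_1^2-1)r^{-1}}{2C}.
\end{gather*}
Then $X=X_+$, $Y=Y_+$ and $w=X_-Y_-N/(2\rho)$ satisfy
\begin{gather}
w^2=2b\,(X^2-1)(Y^2-1)(X+CY-c),\label{E:surface}\\
\frac{\d X\wedge\d Y}{w}=2\,\frac{\d x_1}{y_1}\wedge\frac{\d x_2}{y_2}.\label{E:twoform}
\end{gather}
\end{lemma}

\begin{proof}
Put $p_j=y_j^2/x_j^2=x_j+b/x_j+2b\alpha_j$, so that $r=p_1/p_2$. The functions $m=x_1-rx_2$ and $m'=b/x_1-rb/x_2$ satisfy
$$m+m'=2b(r\alpha_2-\alpha_1),\qquad mm'=b(1-2Xr+r^2),\qquad m-m'=N.$$
It follows that
\begin{equation}\label{E:N}
N^2=4b^2(r\alpha_2-\alpha_1)^2-4b(1-2Xr+r^2)=8br\,(X+CY-c).
\end{equation}
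Since $X^2-1=X_-^2$ and $Y^2-1=Y_-^2$, this proves \eqref{E:surface}. Next,
\begin{align*}
\d X&=X_-\Bigl(\frac{\d x_1}{x_1}-\frac{\d x_2}{x_2}\Bigr),\\
\d Y&=Y_-\Bigl(\frac{x_1-b/x_1}{p_1}\,\frac{\d x_1}{x_1}-\frac{x_2-b/x_2}{p_2}\,\frac{\d x_2}{x_2}\Bigr).
\end{align*}
Hence $\d X\wedge\d Y=X_-Y_-N\,\d x_1\wedge\d x_2/(p_1x_1x_2)$. None of $X_-,Y_-,N$ vanishes identically, and division by $w$ gives \eqref{E:twoform}.
\end{proof}

\begin{theorem}\label{T:VT}
There is a dominant rational map $\varphi\colon V\dashrightarrow T$, defined over $\Q$, such that the form $\omega_T=\d v\wedge\d X\wedge\d Y/w$ satisfies
$$\varphi^*\omega_T=\pm160\pi^2\,\omega_f.$$
\end{theorem}

\begin{proof}
By \eqref{E:key}, Lemma~\ref{L:map} applies over $\Q(h)$ with $C=v^3$. It gives a rational map from the total space of $E_1\times E_2$ to $T$, and this map is invariant under $(y_1,y_2)\mapsto(-y_1,-y_2)$.

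Let $\tau=iu$. Scaling $x_j$ by $\sqrt b$ and using \eqref{E:periods}, we find that the period lattices of $\d x_1/y_1$ and $\d x_2/y_2$ are
\begin{equation}\label{E:lattices}
2\pi b^{-1/4}\vartheta(\tau)(\Z+\tau\Z)\qquad\text{and}\qquad 2\pi b^{-1/4}\vartheta(5\tau)(\Z+5\tau\Z).
\end{equation}
By \eqref{E:hv}, multiplication by $h+5$ maps the first lattice into the second. Choose $u$ so that $h(iu)$ is transcendental, which embeds $\Q(h)$ in $\C$. We then have an isogeny $\beta\colon E_1\to E_2$ over $\C$ with
$$\beta^*(\d x_2/y_2)=(h+5)\,\d x_1/y_1.$$
An isogeny in characteristic zero is determined by its differential. So $\beta$ is fixed by every automorphism of $\C$ over $\Q(h)$, and is defined over $\Q(h)$.

By \eqref{E:lattices}, the $j$-invariant of $E_1$ is $j(\tau)$. Thus $\mathcal E$ is a quadratic twist of $E_1$ over the function field of $Y_1(10)$. In other words, there is an isomorphism $\gamma\colon\mathcal E\to E_1$ over an extension of degree at most two, whose conjugates are $\pm\gamma$. Define $\varphi$ to be the composite
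$$\mathcal E\times\mathcal E\xrightarrow{\ \gamma\times\beta\gamma\ }E_1\times E_2\dashrightarrow T.$$
It is unchanged when $\gamma$ is replaced by $-\gamma$, so it descends to a rational map $V\dashrightarrow T$ over $\Q$.

Finally, \eqref{E:twoform}, \eqref{E:lattices} and Lemma~\ref{L:f} give
$$\varphi^*\omega_T=\pm40\pi^2\,\vartheta(\tau)\vartheta(5\tau)\frac{\d v}{\sqrt b}\wedge\d z_1\wedge\d z_2=\pm160\pi^2\omega_f$$
for $\tau$ on the imaginary axis, and hence everywhere. As this form is nonzero, $\varphi$ is dominant.
\end{proof}

\section{A family of quadrics and proof of the main theorem}\label{Sec:quadrics}

We now connect $T$ with $W$. Put $x_{2i-1}=t_i+y_i$ and $x_{2i}=t_i-y_i$ for $1\le i\le5$, and write
$$P(t)=t_1t_2t_3t_4t_5,\qquad S(t)=t_1^3+\cdots+t_5^3.$$
For $n=10$, the equations \eqref{E:Segre} become
\begin{equation}\label{E:quadric}
t_1+\cdots+t_5=0,\qquad S(t)+3\sum_{i=1}^5t_iy_i^2=0.
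\end{equation}
This is a family of quadrics over the space $\PP^3=\{\sum t_i=0\}$. The two rulings of a smooth quadric in $\PP^5$ with determinant $\delta$ are defined by adjoining $\sqrt{-\delta}$. Here $\delta=3^5PS$, so the rulings are parametrized by the double octic
$$D\colon\quad w_0^2=-3P(t)S(t).$$
Its branch locus consists of five planes and the Clebsch cubic. We refer to \cite{Meyer} for the arithmetic of double octics of this kind.

We work in the chart $t_1+t_2=1$, with coordinates
\begin{equation}\label{E:chart}
t_{1},t_2=\frac{1\pm\xi_1}2,\qquad t_{3},t_4=\frac{v(1\pm\xi_2)}2,\qquad t_5=-1-v.
\end{equation}
As before, $b=1+v$ and $c=b(1+7v+v^2)$.

\begin{lemma}\label{L:DT}
The formulas
$$X=2\xi_1^2-1,\qquad Y=2\xi_2^2-1,\qquad w=\frac{64\,\xi_1\xi_2}{3v}\,w_0$$
define a dominant rational map $\psi\colon D\dashrightarrow T$ over $\Q$.
\end{lemma}

\begin{proof}
We have $t_1^3+t_2^3=(5+3X)/8$, $t_3^3+t_4^3=v^3(5+3Y)/8$ and $8b^3-5(1+v^3)=3c$. Hence
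\begin{equation}\label{E:PS}
S=\frac38(X+v^3Y-c),\qquad P=-\frac{bv^2}{64}(1-X)(1-Y).
\end{equation}
Equation \eqref{E:T} follows, since $(1+X)(1+Y)=4\xi_1^2\xi_2^2$.
\end{proof}

For the rest of this section, $D$ and $T$ denote smooth projective models over $\Q$. We choose the model $D$ to be a resolution of the double cover that is an isomorphism over its smooth locus.

\begin{lemma}\label{L:forms}
We have $H^{3,0}(T)=\C\omega_T$ and $H^{3,0}(D)=\C\omega_D$, where $\omega_D=\psi^*\omega_T$. The involution $\iota\colon w_0\mapsto-w_0$ sends $\omega_D$ to $-\omega_D$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:VT}, $\omega_T$ is a constant multiple of the trace of the holomorphic form $\omega_f$ under $\varphi$. So $\omega_T$ and $\omega_D$ are holomorphic. A double cover of $\PP^3$ branched along a reduced octic is normal with trivial dualizing sheaf, and therefore $h^{3,0}(T)\le h^{3,0}(D)\le1$. The last assertion holds because $\iota$ changes the sign of $w$ and fixes $v,X,Y$.
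\end{proof}

\begin{lemma}\label{L:cylinder}
There is a five-dimensional cycle $Z$ on $D\times W$, defined over $\Q$, such that $Z_*\omega_D\ne0$ in $H^7(W(\C),\C)$.
\end{lemma}

\begin{proof}
Let $U_0$ be a dense open subset of the chart $t_1+t_2=1$ on which $PS\ne0$, and let $D_0\subset D$ be its \'etale double cover. Let $U\to U_0$ be the family of affine quadrics \eqref{E:quadric}. It is a smooth open subset of the cubic sevenfold, and hence an open subset of $W$. Put $U'=D_0\times_{U_0}U$, with projections
$$\pi_1\colon U'\to D_0,\qquad \pi_2\colon U'\to U.$$
Then $\pi_2$ is an \'etale double cover with involution $\iota$, and $U'$ is closed in $D\times U$.

The map $\pi_1$ is a topological fibre bundle. Its fibre is $Q\setminus Q_\infty$, where $Q$ is a smooth four-dimensional quadric and $Q_\infty$ is a smooth hyperplane section. This fibre has the homotopy type of a $4$-sphere. Let $\Pi,\Pi'\subset Q$ be planes from the two rulings. The Gysin sequence gives
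$$H^4(Q\setminus Q_\infty,\Q)=\bigl(\Q[\Pi]\oplus\Q[\Pi']\bigr)/\Q\bigl([\Pi]+[\Pi']\bigr).$$

Over the field $\Q(D)$, each ruling of the generic quadric is defined, and $\iota$ exchanges the two. Choose a plane in one ruling, defined over a finite extension of $\Q(D)$, and form the average of its conjugates. After shrinking $U_0$, this spreads out to a flat family of cycles over $D_0$. Let $Z^+$ be the restriction of this family to $U'$, and set
$$Z^\circ=Z^+-\iota^*Z^+.$$
The class $[Z^\circ]\in H^4(U')$ is anti-invariant under $\iota$, and it restricts to $2[\Pi]\ne0$ on each fibre. By the Leray--Hirsch theorem, the map
\begin{equation}\label{E:LH}
H^3(D_0)\longrightarrow H^7(U'),\qquad \zeta\longmapsto\pi_1^*\zeta\cup[Z^\circ],
\end{equation}
is injective.

Let $Z$ be the closure of $Z^\circ$ in $D\times W$. Its restriction to $D\times U$ is $Z^\circ$, because $U'$ is closed there. Thus $(Z_*\omega_D)|_U=\pi_{2*}(\pi_1^*\omega_D\cup[Z^\circ])$. Both factors of the cup product are anti-invariant, so
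\begin{equation}\label{E:restrict}
\pi_2^*\bigl((Z_*\omega_D)|_U\bigr)=2\,\pi_1^*\omega_D\cup[Z^\circ].
\end{equation}
The kernel of $H^3(D)\to H^3(D_0)$ is spanned by Gysin images from resolutions of the components of $D\setminus D_0$ \cite[Cor.~8.2.8]{DeligneH}. It therefore contains no nonzero class of type $(3,0)$. Hence $\omega_D$ is nonzero in $H^3(D_0)$, and \eqref{E:restrict} is nonzero by the injectivity of \eqref{E:LH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Regard $\varphi$ and $\psi$ as correspondences by taking the closures of their graphs, and define
$$\Gamma=Z\circ{}^t\psi\circ\varphi.$$
This is a five-dimensional cycle class on $V\times W$ over $\Q$. Since $\varphi_*\varphi^*\omega_T=(\deg\varphi)\,\omega_T$, Theorem~\ref{T:VT} shows that $\Gamma_*\omega_f$ is a nonzero multiple of $Z_*\omega_D$. By Lemma~\ref{L:cylinder} it is a nonzero class, necessarily of type $(5,2)$. Its conjugate $\Gamma_*\overline\omega_f$ has type $(2,5)$. So $\Gamma_*$ is injective on $H_f$, and by Theorem~\ref{T:Betti} it maps $H_f$ onto $H^7(W)$.

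The transpose maps $H^{5,2}(W)$ into $\varphi^*H^{3,0}(T)$, which equals $\C\omega_f$ by Lemma~\ref{L:forms}. Thus ${}^t\Gamma_*\Gamma_*\omega_f=\lambda\omega_f$ for some $\lambda\in\C$, and adjunction gives
$$\lambda\int_V\omega_f\cup\overline\omega_f=\pm\int_W\Gamma_*\omega_f\cup\overline{\Gamma_*\omega_f}.$$
Both integrals are purely imaginary, and the second is nonzero by Poincar\'e duality. So $\lambda$ is real and nonzero. It follows that ${}^t\Gamma_*\Gamma_*$ acts on the rational space $H_f$ as the scalar $\lambda$, whence $\lambda\in\Q^\times$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
A correspondence over $\Q$ respects Galois actions, the rational structures on de Rham cohomology, and the comparison isomorphisms. So $\Gamma$ identifies all the realizations of $M(f)(-2)$ with those of $H^7(W)$. The first assertion follows from the absolute irreducibility of the Galois representation of $f$ \cite{Ribet}. The $L$-functions and Deligne periods of the two sides agree, so the second assertion follows from Deligne's conjecture for newforms, which is known \cite[\S7]{DeligneL}.
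\end{proof}

\section{Formulas for $L(f,1)$ and $L(f,2)$}\label{Sec:values}

Both integrals in Theorem~\ref{T:Airy} will be expressed as volumes of regions in $\PP^3(\R)$. We reduce these volumes to integrals of products of two complete elliptic integrals. The modular parametrization then turns them into $L$-values, a change of variables that is used in the opposite direction in \cite{PRS} for the newform of level $8$.

Let $\omega_0$ be the contraction of $\d t_1\wedge\cdots\wedge\d t_4$ with the Euler vector field, and define a measure on $\PP^3(\R)$ by
$$\mu=\frac{|\omega_0|}{\sqrt{|P(t)S(t)|}}.$$
It is invariant under permutations of $t_1,\dots,t_5$. In the chart \eqref{E:chart} we have $|\omega_0|=\frac14|v|\,\d\xi_1\,\d\xi_2\,\d v$. By \eqref{E:PS}, the part of $\mu$ with $v>0$ pushes forward, under the four-to-one map to $(v,X,Y)$, to the measure
\begin{equation}\label{E:mu}
\sqrt{\frac83}\;\d\nu\,\frac{\d v}{\sqrt b},\qquad\text{where}\quad \d\nu=\frac{\d X\,\d Y}{\sqrt{|(X^2-1)(Y^2-1)(X+v^3Y-c)|}},
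\end{equation}
on the set $X,Y>-1$. Note that $c=1+8v+8v^2+v^3>1+v^3$. Inside $v>0$ we consider the regions
\begin{align*}
R_0&=\{|X|<1,\ |Y|<1\},& R_1&=\{X>1,\ |Y|<1,\ S<0\},\\
R_2&=\{X>1,\ Y>1,\ S>0\},& R_3&=\{X>1,\ |Y|<1,\ S>0\}.
\end{align*}

\begin{lemma}\label{L:volumes}
The volumes of these regions are
$$\mu(R_0)=\mu(R_3)=\frac{8\pi}{\sqrt3}L(f,2),\qquad \mu(R_1)=\frac12\mu(R_2)=\frac{8\pi^2}{\sqrt3}L(f,1).$$
\end{lemma}

\begin{proof}
Fix $\tau=iu$, and with it $v>0$. Put $C=v^3$, regard $\nu$ as a measure on the whole $(X,Y)$-plane, and write $\nu(R_i)$ for the measure of the slice of $R_i$. We claim that
\begin{equation}\label{E:slices}
\begin{gathered}
\nu(R_1)=\frac{\Omega_1\Omega_2}{\sqrt2},\qquad \nu(R_2)=\frac{2\Omega_1\Omega_2+\Omega_1'\Omega_2'}{2\sqrt2},\\
\nu(R_0)=\nu(R_3)=\frac{\Omega_1'\Omega_2}{\sqrt2}.
\end{gathered}
\end{equation}
We use the classical fact that, for a real cubic $G$ with roots $e_1<e_2<e_3$, the integrals of $|G|^{-1/2}$ satisfy
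\begin{equation}\label{E:ovals}
\int_{-\infty}^{e_1}=\int_{e_2}^{e_3},\qquad \int_{e_1}^{e_2}=\int_{e_3}^\infty.
\end{equation}

Apply Lemma~\ref{L:map} with $(1,A_1,A_2)$ in place of $(b,\alpha_1,\alpha_2)$; this leaves $C$ and $c$ unchanged. The functions $X$, $Y$ and $r=p_1/p_2$ depend only on $(x_1,x_2)$. By \eqref{E:surface} and \eqref{E:twoform}, $\nu$ pulls back to $2\sqrt2\,|\d x_1\,\d x_2/(y_1y_2)|$. By \eqref{E:N}, up to a null set, the real points $(x_1,x_2)$ with $r>0$ map into
\begin{equation}\label{E:image}
|X|>1,\qquad Y>1,\qquad X+CY>c.
\end{equation}
Conversely, a general point of \eqref{E:image} determines two real values of $\kappa=x_1/x_2$, both with the sign of $X$, and two positive values of $r$. For each choice, $x_2$ is a root of
$$(\kappa-r)x_2^2+2(A_1-rA_2)x_2+\kappa^{-1}-r,$$
whose discriminant is $8r(X+CY-c)>0$. So the point has exactly eight real preimages.

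For the measure $|\d x_j/y_j|$, the three sets
$$\{x_j>0\},\qquad \{x_j<0,\ p_j>0\},\qquad \{x_j<0,\ p_j<0\}$$
have masses $\Omega_j$, $\Omega_j$ and $\Omega_j'$. Sorting the points with $p_1p_2>0$ by the sign of $x_1x_2$, we get
\begin{align*}
8\,\nu\{X>1,\ Y>1,\ X+CY>c\}&=2\sqrt2\,(2\Omega_1\Omega_2+\Omega_1'\Omega_2'),\\
8\,\nu\{X<-1,\ X+CY>c\}&=2\sqrt2\cdot2\Omega_1\Omega_2.
\end{align*}
The first line gives $\nu(R_2)$. The second gives $\nu(R_1)$, since applying \eqref{E:ovals} first in $X$ and then in $Y$ yields
$$\nu(R_1)=\nu\{X<-1,\ |Y|<1\}=\nu\{X<-1,\ X+CY>c\}.$$

Applying \eqref{E:ovals} in $X$ also gives $\nu(R_3)=\nu(R_0)$. Expanding $(c-X-CY)^{-1/2}$ by the binomial theorem, we find
$$\nu(R_0)=\frac{\pi^2}{\sqrt c}\sum_{m,n\ge0}\frac{(\frac14)_{m+n}(\frac34)_{m+n}}{m!^2\,n!^2}\Bigl(\frac1{c^2}\Bigr)^m\Bigl(\frac{C^2}{c^2}\Bigr)^n.$$
Put $F(x)={}_2F_1(\frac14,\frac34;1;x)$. Bailey's formula \cite[\S9.6]{Bailey} says that this double series, evaluated at the arguments $x(1-y)$ and $y(1-x)$, equals $F(x)F(y)$ for $x,y\ge0$ with $x+y<1$. Since $A_1>A_2$, we may take $x=A_1^{-2}$ and $y=1-A_2^{-2}$. Moreover
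$$\Omega'(A)=\frac{2\pi}{\sqrt{2A}}F(A^{-2}),\qquad \Omega(A)=\frac{\pi}{\sqrt A}F(1-A^{-2}).$$
The first of these is the binomial expansion of the defining integral. The second follows from \eqref{E:K} and the quadratic transformation
$$\frac2\pi K(k)=(1+k^2)^{-1/2}F\Bigl(\frac{4k^2}{(1+k^2)^2}\Bigr).$$
As $c=A_1A_2$, this completes the proof of \eqref{E:slices}.

By \eqref{E:periods}, the three quantities in \eqref{E:slices} are $\Omega_1\Omega_2/\sqrt2$ times $1$, $1+10u^2$ and $2u$, respectively. By \eqref{E:f}, for $m\ge1$,
\begin{align*}
\sqrt{\frac83}\int_0^\infty u^{m-1}\,\frac{\Omega_1\Omega_2}{\sqrt2}\,\frac{\d v}{\sqrt b}
&=\frac{8\pi^2}{\sqrt3}\int_0^1u^{m-1}f(iu)\,\frac{\d q}q\\
&=\frac{8\pi^2}{\sqrt3}\,\frac{(m-1)!}{(2\pi)^{m-1}}L(f,m).
\end{align*}
The lemma now follows from \eqref{E:mu} and \eqref{E:FE}.
\end{proof}

The region that arises from the Airy function is not one of the $R_i$. Let $R\subset\PP^3(\R)$ be the set of points having a representative with three positive coordinates, two negative coordinates, and $S<0$. We cover $R$ evenly by permuted copies of $R_1$ and $R_2$.

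\begin{lemma}\label{L:tiling}
We have $\mu(R)=40\sqrt3\,\pi^2L(f,1)$, and $\mu(\PP^3(\R))$ is finite.
\end{lemma}

\begin{proof}
In the chart \eqref{E:chart}, $X>1$ means $t_1t_2<0$, and $Y>1$ means $t_3t_4<0$. A point of $R_1$ thus has three positive coordinates and $S<0$. A point of $R_2$ has three negative coordinates and $S>0$. So both regions lie in $R$.

Take a general point of $R$, with positive coordinates $a_1,a_2,a_3$ and negative coordinates $-N_1,-N_2$, where $N_1<N_2$. Put $k_j=\#\{i:a_i<N_j\}$ and
\begin{align*}
n&=\#\{(i,j):a_i>N_j\}=6-k_1-k_2,\\
n'&=\#\{(i,i'):i\ne i',\ a_i<N_1,\ a_{i'}<N_2\}=k_1(k_2-1).
\end{align*}
A permutation moves the point into $R_1$ exactly when the first two coordinates have opposite signs and positive sum, and the next two are positive. There are $4n$ such permutations. It moves the point into $R_2$ exactly when each of the first two pairs has opposite signs and negative sum. There are $8n'$ of these. Consequently
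$$120\,\mu(R_1)=4\int_Rn\,\d\mu,\qquad 120\,\mu(R_2)=8\int_Rn'\,\d\mu.$$

We claim that $2n+n'=6$. If $k_2=3$, then $n=3-k_1$ and $n'=2k_1$. Otherwise some $a_i$ exceeds $N_2$. The other two then have sum less than $N_1$, so $k_1=k_2=2$ and $n=n'=2$. This proves the claim. Hence
$$6\mu(R)=60\mu(R_1)+15\mu(R_2)=90\mu(R_1),$$
and Lemma~\ref{L:volumes} gives the value of $\mu(R)$.

Up to sign, a general point outside $R$ has either four positive coordinates, or three positive coordinates and $S>0$. In the first case some permutation of it lies in $R_0$. In the second case some $a_i$ exceeds $N_1$, for otherwise
$$\sum a_i^3\le N_1^2(N_1+N_2)\le N_1^3+N_2^3.$$
Then some permutation of the point lies in $R_3$. Both regions have finite measure, so $\mu$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Airy}]
In the chart $t_5=-1$, the region $R_0$ is the simplex $\Delta$, and $\mu(R_0)$ is the integral in \eqref{E:simplex}. So \eqref{E:simplex} is part of Lemma~\ref{L:volumes}.

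For \eqref{E:Airy} we start from the known representation \cite{Reid}
$$\Ai(x)^2=\int_{-\infty}^\infty g(t)e^{ixt}\,\d t,\qquad g(t)=\frac{\exp\bigl(\frac{i}{12}t^3+\frac{\pi i}4\sgn t\bigr)}{4\pi^{3/2}|t|^{1/2}},$$
which we read as a Fourier transform of tempered distributions. For $\varepsilon>0$, let $g_\varepsilon(t)=g(t)e^{-\varepsilon|t|^3}$ and $G_\varepsilon(x)=\int g_\varepsilon(t)e^{ixt}\,\d t$. The Fourier transform of $e^{-|t|^3}$ is integrable, so $G_\varepsilon$ is the convolution of $\Ai^2$ with an approximate identity. Since $\Ai(x)^2=O((1+|x|)^{-1/2})$, it follows that $G_\varepsilon\to\Ai^2$ in $L^5(\R)$ as $\varepsilon\to0$.

We have $g_\varepsilon\in L^1\cap L^{5/4}$. By Young's inequality, its fivefold convolution is a continuous function given by an absolutely convergent integral. Fourier inversion gives
$$\int_{-\infty}^\infty G_\varepsilon(x)^5\,\d x=2\pi\int_{t_1+\cdots+t_5=0}\ \prod_{i=1}^5g_\varepsilon(t_i)\,\d t_1\cdots\d t_4.$$
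Pass to polar coordinates on the hyperplane. For $t$ on its unit sphere, the radial integral is
$$\int_0^\infty r^{1/2}\exp\Bigl(-r^3\Bigl(\varepsilon\sum|t_i|^3-\frac{iS}{12}\Bigr)\Bigr)\d r=\frac{\sqrt\pi}3\Bigl(\varepsilon\sum|t_i|^3-\frac{iS}{12}\Bigr)^{-1/2}.$$
Its absolute value is at most $2\sqrt{\pi/3}\,|S|^{-1/2}$, and it tends to $2\sqrt{\pi/3}\,|S|^{-1/2}e^{\pi i\sgn(S)/4}$. Because $\mu$ is finite, dominated convergence applies. Combining antipodal points, we obtain
$$\int_{-\infty}^\infty\Ai(x)^{10}\,\d x=\frac1{128\sqrt3\,\pi^6}\int_{\PP^3(\R)}\cos\frac{\pi\sigma}4\,\d\mu,$$
where $\sigma=\sgn S+\sum\sgn t_i$. On $R$ we have $\sigma=0$. A point with four positive coordinates has $S<0$, so $\sigma=\pm2$ almost everywhere outside $R$. The last integral is therefore $\mu(R)$, and Lemma~\ref{L:tiling} gives \eqref{E:Airy}.
\end{proof}

\section{Concluding remarks}\label{Sec:conclude}

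Theorem~\ref{T:main} concerns cycles modulo homological equivalence. It would be interesting to know whether $\Gamma$ also identifies the corresponding Chow motives. This would require control of the Chow groups of the degenerate quadrics in \eqref{E:quadric}, which Lemma~\ref{L:cylinder} avoids by working over an open subset of the base.

The Hodge numbers computed by Sabbah and Yu \cite{SY} show that the part of the middle cohomology of the $n$-th Airy moment with integral Hodge type again has rank two for $n=14,16,18,20,24$. One therefore expects analogues of Theorem~\ref{T:main} for these exponents. The quadric fibration is still available, and for $n=14$ it leads to a double cover of $\PP^5$ branched along seven hyperplanes and a cubic. We do not know a substitute for the identities \eqref{E:key} in any of these cases.

\end{document}
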